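\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ham}{\mathsf{H}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\CcI}{C_c^\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Resonance-free regions for conormal potentials]{A direct proof of the resonance-free region for conormal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=h^2\Delta_g+V$ be a compactly supported perturbation of the Euclidean Laplacian, where $V$ has a conormal singularity of order $-1-\alpha$, $\alpha>1$, along a compact hypersurface $Y$. Gannot and Wunsch proved that near a non-trapping energy $P$ has no resonances with $\Im z\geq-\nu_0h\log(1/h)$, provided $\nu_0$ is less than $\alpha$ divided by the longest travel time between transversal crossings of $Y$. We give a short proof, with the same constant, using only complex scaling and the standard semiclassical calculus. The classical flow need not be unique.
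\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Equip $\RR^n$ with a smooth metric $g$ that is Euclidean near infinity, and let $\Delta_g\geq0$ be its Laplacian. We study the resonances of
\[
P=h^2\Delta_g+V,
\]
where $V$ is real, compactly supported, and lies in $I^{[-1-\alpha]}(Y)$ for a compact hypersurface $Y$ and some $\alpha>1$. That is, $V$ is smooth off $Y$, and in local coordinates $x=(x_1,x')$ with $Y=\{x_1=0\}$,
\begin{equation}\label{eq:V}
V(x)=\int e^{ix_1\eta}\sigma(x,\eta)\,d\eta,\qquad
|\partial_x^\beta\partial_\eta^j\sigma|\leq C_{\beta j}\langle\eta\rangle^{-1-\alpha-j}.
\end{equation}
Fix $0<\kappa<\min(1,\alpha-1)$. By \eqref{eq:V}, $V\in C^{1,\kappa}$, so the Hamilton vector field $\ham_p$ of $p=|\xi|_g^2+V$ is continuous. A \emph{trajectory} is any integral curve of $\ham_p$. An energy $E_0>0$ is \emph{non-trapping} if every complete trajectory in $\{p=E_0\}$ escapes to infinity in both time directions.

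Near $Y$ we use normal coordinates, in which $x_1$ is the signed distance to $Y$ and $|\xi|_g^2=\xi_1^2+\sum_{j,k\geq2}g^{jk}\xi_j\xi_k$. The reflection of a point $\rho=(0,x',\xi_1,\xi')$ over $Y$ is
\[
\bar\rho=(0,x',-\xi_1,\xi').
\]
Such a point is \emph{hyperbolic} if $\xi_1\neq0$ and \emph{glancing} if $\xi_1=0$. Let $\hyp_E\subset T^*\RR^n$ be the set of hyperbolic points with $p=E$. Let $\diam_E(Y)$ be the supremum of the durations of trajectories that begin and end in $\hyp_E$, or $0$ if $\hyp_E$ is empty. Put $\diam_I(Y)=\sup_{E\in I}\diam_E(Y)$.

\begin{theorem}\label{thm:main}
Let $E_0>0$ be non-trapping. There is $\delta_0>0$ for which the following holds. If $0<\delta<\delta_0$, $I=[E_0-\delta,E_0+\delta]$, and $\nu_0>0$ satisfies
\[
\nu_0\diam_I(Y)<\alpha,
\]
then for all sufficiently small $h$ the operator $P$ has no resonances in $I-i[0,\nu_0h\log(1/h)]$.
\end{theorem}

When trajectories are unique, this is the main theorem of Gannot and Wunsch \cite[Theorem 1]{GW1}, including the case $\diam_I(Y)=0$. Their one-dimensional examples \cite[Theorem 2]{GW1}, which we do not revisit, show that the constant cannot be improved in general.

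The proof studies the power $h^{s(\rho)}$ at which a resonant state decays near a point $\rho$ of phase space. If a smooth function $G$ touches $s$ from below at $\rho_0$, then weighting the state by $h^{-G}$ concentrates it at $\rho_0$. One commutator computation then gives $\ham_pG(\rho_0)\geq-\nu_0$, unless the reflected wave dominates. Hence $s$ grows at rate at most $\nu_0$ along a backward trajectory. If we start at a hyperbolic point where $s$ is nearly smallest, the reflected wave never dominates, and the trajectory is trapped.

\subsection{Context and previous work}
For smooth potentials every $\nu_0$ is allowed, by a theorem of Martinez \cite{Ma}. Singularities of the potential can create resonances at logarithmic depth; see Zworski \cite{Zw1} and, for recent results on the line, Cunningham \cite{Cu}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{GW1}. It passes to the time-dependent equation and adapts to it the propagation theorems of \cite{GW2}. These build on work of de Hoop, Uhlmann and Vasy \cite{dHUV}. They rest on a semiclassical b-calculus, propagation along generalized broken bicharacteristics, a calculus of paired Lagrangian distributions, and iterated positive commutator estimates. We use none of these, and no propagation theorem is quoted, even in the smooth region. Galkowski and Wunsch \cite{GaW} treated defect measures for singular potentials with the basic calculus alone, and suggested that finer estimates might also be accessible in this way. Defect measures do not detect the reflected wave, which has relative size $h^\alpha$.

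Several of our ingredients are borrowed. Three ideas come from \cite{GW2}: splitting $V$ by frequency (Lemma~\ref{lem:calc}), using non-concentration near $Y$ to reach the sharp exponent (Lemma~\ref{lem:flux}), and comparing tangential with ordinary regularity (Lemma~\ref{lem:tang}). Lemma~\ref{lem:ell} is proved as in \cite{GaW}, and the use of a nearly minimal order in Section~\ref{sec:widths} follows \cite{GW1}. The function $s$ is a semiclassical version of the regularity function of Duistermaat and H\"ormander \cite{DH}. Weights $h^{-G}$ appear in \cite{Ma,SZ2}, and Hillairet and Wunsch \cite{HW} propagate variable orders for resonant states. Testing by touching functions comes from the theory of viscosity solutions \cite{CL}. The Euler scheme of Section~\ref{sec:euler} is the proximal aiming method of \cite{CLSW}; compare \cite[Lemma 8.1]{dHUV}. What we add is the use of the weight only at a touching point (Proposition~\ref{prop:touch}). This treats smooth, hyperbolic and glancing points, and the scaling region, in one computation.

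\section{Resonances}

Norms without a subscript are $L^2$ norms or operator norms on $L^2$, and so are bounds written $O(\cdot)$ or $o(\cdot)$. We write $\lambda=\log(1/h)$.

\subsection{Complex scaling}
Choose a ball about the origin containing $Y$, $\supp V$ and the set where $g$ is not Euclidean. Fix $\theta\in(0,\pi/2)$ and a smooth convex function $F$ that vanishes near the closed ball and has $\nabla F=x\tan\theta$ for $|x|\geq R$, with $R$ large. Let $P_\theta$ equal $P$ near the ball and $\sum_j\big((1+iF'')^{-1}hD\big)_j^2$ outside it. We use the standard fact that a number $z\neq0$ with $-2\theta<\arg z\leq0$ is a resonance of $P$ exactly when it is an eigenvalue of $P_\theta:H^2\to L^2$; see \cite{SZ1} and \cite[Section 4.5]{DZ}.

Outside the ball, the principal symbol of $P_\theta$ is $p_\theta=(1+iF'')^{-2}\xi\cdot\xi$. For bounded $t\geq0$ we have $|(1+it)^{-2}-1|\leq-C\Im(1+it)^{-2}$. Diagonalizing $F''$ therefore gives
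\begin{equation}\label{eq:scaled}
|p_\theta-p|\leq-C\Im p_\theta .
\end{equation}
It follows that for $E>0$ the set
\[
\Sigma=\{p_\theta=E\}
\]
is a compact subset of $\{p=E,\ |x|\leq R\}$, and that $|p_\theta-E|\geq c\langle\xi\rangle^2$ outside any neighborhood of $\Sigma$. The smooth function $-\Im p_\theta\geq0$ vanishes to second order on $\Sigma$, so \eqref{eq:scaled} also gives
\begin{equation}\label{eq:agree}
\ham_{p_\theta}=\ham_p\quad\text{on }\Sigma.
\end{equation}
Finally, since $\Im p_\theta\leq0$, one integration by parts gives
\begin{equation}\label{eq:dissip}
\Im\langle P_\theta w,w\rangle\leq Ch\|w\|_{H^1_h}\|w\|.
\end{equation}

\subsection{The order of decay}
Suppose that, along a sequence $h\to0$, we have $u=u(h)\in H^2$ and $z=z(h)$ with
\begin{equation}\label{eq:u}
(P_\theta-z)u=0,\qquad\|u\|=1,\qquad z\to E>0,\qquad-\nu_0h\lambda\leq\Im z\leq0.
\end{equation}
Since $P_\theta-V$ is smooth and uniformly elliptic, $u$ is bounded in $H^2_h$.

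We use the left quantization $\Op(a)=a(x,hD)$. A family of symbols is \emph{bounded in $\CcI$} if it is supported in a fixed compact set and each derivative is bounded uniformly in $h$. Define
\[
s(\rho)=\sup\{t:\ \Op(\chi)u=O(h^t)\text{ for some }\chi\in\CcI(T^*\RR^n)\text{ equal to $1$ near }\rho\}.
\]
The function $s:T^*\RR^n\to[0,\infty]$ is lower semicontinuous, and it is independent of coordinates by the invariance of the calculus. A partition of unity shows that
\begin{equation}\label{eq:order}
\Op(a)u=O(h^t)\quad\text{if $a$ is bounded in $\CcI$ and supported in a fixed compact subset of }\{s>t\}.
\end{equation}
The following propagation result is proved in Section~\ref{sec:prop}.

\begin{theorem}\label{thm:prop}
Assume \eqref{eq:u}.
\begin{enumerate}
\item The function $s$ vanishes at some point of $\Sigma$.
\item Let $\rho_*\in\Sigma$ and $s(\rho_*)<\infty$. If $\rho_*$ is hyperbolic, assume also that $s(\rho_*)<s(\bar\rho_*)+\alpha$. Then there are $T>0$ and a trajectory $\gamma:[-T,0]\to\Sigma$ such that
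\begin{equation}\label{eq:growth}
\gamma(0)=\rho_*,\qquad s(\gamma(-t))\leq s(\rho_*)+\nu_0t\quad\text{for }0\leq t\leq T.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Resonance widths}\label{sec:widths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $\delta_0\in(0,E_0)$ and $T_0$ such that no trajectory with energy within $\delta_0$ of $E_0$ stays in $\{|x|\leq R\}$ for time $T_0$. Otherwise the Arzel\`a--Ascoli theorem would produce a bounded complete trajectory of energy $E_0$.

Suppose the conclusion fails. Passing to a subsequence, we obtain \eqref{eq:u} for some $E\in I$. Put
\[
D=\diam_E(Y),\qquad m=\inf_{\hyp_E}s\in[0,\infty].
\]
If $m<\infty$, then since $\nu_0D<\alpha$ we can choose $\rho_*\in\hyp_E$ with
\[
s(\rho_*)+\nu_0D<m+\alpha.
\]
If $m=\infty$, choose $\rho_*\in\Sigma$ with $s(\rho_*)=0$.

Consider the trajectories $\gamma:[-T,0]\to\Sigma$ satisfying \eqref{eq:growth}, with $T=0$ allowed. They all have $T<T_0$. By Arzel\`a--Ascoli and the lower semicontinuity of $s$, there is a longest one. Its endpoint $\rho=\gamma(-T)$ has $s(\rho)<\infty$. If $\rho$ is hyperbolic, then $m<\infty$, so both ends of $\gamma$ lie in $\hyp_E$ and $T\leq D$. In that case
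\[
s(\rho)\leq s(\rho_*)+\nu_0D<m+\alpha\leq s(\bar\rho)+\alpha.
\]
Thus Theorem~\ref{thm:prop}(2) applies at $\rho$, whether or not $\rho$ is hyperbolic. It extends $\gamma$ while preserving \eqref{eq:growth}, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:prop}}\label{sec:prop}

\subsection{Calculus}
Let $S$ be the class of symbols on $\RR^{2n}$ with all derivatives bounded uniformly in $h$. For $a,q\in S$ we use the standard facts \cite[Chapters 4, 5]{Zw2}
\begin{gather*}
\|\Op(a)\|\leq C_n\sup|a|+O(h^{1/2}),\qquad\Op(q)\Op(a)=\Op(qa)+O(h),\\
[\Op(q),\Op(a)]=-ih\Op(\ham_qa)+O(h^2),
\end{gather*}
and $\Op(q)\Op(a)=O(h^\infty)$ if the supports are a fixed distance apart. We also use their Sobolev space versions for symbols growing polynomially in $\xi$. In particular, $\|\Op(a)u\|_{H^2_h}\leq C\|\Op(a)u\|+O(h^\infty)$ when $a$ is bounded in $\CcI$.

To work near a point of $Y$, we pass to normal coordinates, multiply $u$ and $V$ by cutoffs equal to $1$ near the point, and extend the remaining coefficients to $\RR^n$. Then $\sigma$ in \eqref{eq:V} has compact support in $x$, and
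\begin{equation}\label{eq:normal}
P_\theta=P=(hD_1)^2+\sum_{j,k\geq2}hD_j\,g^{jk}\,hD_k+V+hQ,
\end{equation}
where $Q$ is a first order semiclassical differential operator. The bound \eqref{eq:dissip} still holds, and $\Op(a)(P-z)u=O(h^\infty)$ for $a\in S$ supported over a small neighborhood of the point. In these coordinates put
\[
\omega=1-ix_1/h .
\]
A \emph{tangential} operator is $B=\Op(b)$ with $b=b(x,\xi')\in\CcI(\RR^{2n-1})$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $a$ is bounded in $\CcI$, then
\[
[P_\theta,\Op(a)]=-ih\Op(\ham_{p_\theta}a)+O(h^{1+\kappa})=O(h).
\]
If $B$ is tangential, then $[P,B]=O(h)$ as a map $H^2_h\to L^2$.
\item In normal coordinates, let $a,q\in S$ have supports at least $d>0$ apart. Then
\[
\omega\Op(a)V\Op(q)\,\omega=O(h^\alpha).
\]
If also $q$ is independent of $\xi_1$, then $\Op(a)V\Op(q)=O(h^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
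(1) The calculus applies to $P_\theta-V$. The kernel of $\Op(a)$ is $O(h^{-n}\langle(x-y)/h\rangle^{-N})$ for every $N$, and commuting with $V$ multiplies it by
\[
V(x)-V(y)=\nabla V(x)\cdot(x-y)+O(|x-y|^{1+\kappa}).
\]
The first term gives $ih\Op(\nabla V\cdot\partial_\xi a)$, and the second gives $O(h^{1+\kappa})$ by Schur's test. The same argument in the variables $x'$ gives $[V,B]=O(h)$.

(2) We have
\[
\Op(a)\,e^{ix_1\eta}\sigma(x,\eta)\Op(q)=e^{ix_1\eta}\Op\big(a(x,\xi_1+h\eta,\xi')\big)\,\sigma(x,\eta)\Op(q).
\]
This is $O(h^\infty\langle\eta\rangle^{-1-\alpha})$ whenever the shifted support stays $d/2$ away from $\supp q$. If $q$ is independent of $\xi_1$, that holds for all $\eta$, and integrating in $\eta$ proves the last assertion.

In general it holds for $|h\eta|\leq d/2$, also with $\omega^j\sigma$ in place of $\sigma$. Since $[\omega,\Op(a)]=\Op(\partial_{\xi_1}a)$, and likewise for $q$, it suffices to bound $\Op(a)\omega^jV\Op(q)$ for $j\leq2$. Up to $O(h^\infty)$ we may thus replace $V$ by
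\[
W=\int e^{ix_1\eta}(1-\chi(h\eta))\sigma(x,\eta)\,d\eta,
\]
where $\chi\in\CcI((-d/2,d/2))$ equals $1$ near $0$. The integrand is supported in $|\eta|\geq c/h$. Integrating by parts in $\eta$ up to $j$ times gives
\[
|\omega^jW|\leq C\int_{|\eta|\geq c/h}|\eta|^{-1-\alpha}\,d\eta=O(h^\alpha).\qedhere
\]
\end{proof}

\subsection{Ellipticity and non-concentration}

\begin{lemma}\label{lem:ell}
Let $a\in S$ be independent of $h$, with $|p_\theta-E|\geq c\langle\xi\rangle^2$ on $\supp a$. Then $w=\Op(a)u$ satisfies
\[
\|w\|_{H^2_h}\leq C\|(P_\theta-z)w\|+O(h^\infty).
\]
\end{lemma}

\begin{proof}
Choose $\tilde a\in S$ with $0\leq\tilde a\leq1$, equal to $1$ within a fixed distance of $\supp a$, and supported where $|p_\theta-E|\geq c\langle\xi\rangle^2/2$. Define $P'$ and $p'$ from $P_\theta$ and $p_\theta$ by replacing $V$ with $V'\in\CcI$, where $|V-V'|\leq\mu\leq c/4$. Then $q=\tilde a\langle\xi\rangle^2/(p'-E)$ lies in $S$, $|q|\leq4/c$, and
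\[
\langle hD\rangle^2w=\Op(q)(P'-E)w+O(h\|w\|_{H^2_h})+O(h^\infty).
\]
For small $h$ this gives
\[
\|w\|_{H^2_h}\leq C\|(P_\theta-z)w\|+C(\mu+|z-E|)\|w\|+O(h^\infty),
\]
with $C$ independent of $\mu$. Take $\mu$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}(1)]
If $s>0$ on the compact set $\Sigma$, then by \eqref{eq:order} we have $\Op(\chi)u\to0$ for some $\chi\in\CcI$ equal to $1$ near $\Sigma$. Lemma~\ref{lem:ell} with $a=1-\chi$ and Lemma~\ref{lem:calc}(1) give $u-\Op(\chi)u=O(h)$. This contradicts $\|u\|=1$.
\end{proof}

The next estimate says that a wave crossing $Y$ transversally has only about a fraction $h$ of its mass within distance $h$ of $Y$.

\begin{lemma}\label{lem:flux}
In normal coordinates, let $w=h^{-N}\Op(a)u$ for some $N$, where $a$ is bounded in $\CcI$ and supported in a fixed compact subset of $\{\xi_1>0\}$ or of $\{\xi_1<0\}$. If $(P-z)w=f_1+f_2$, then
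\[
\|\omega^{-1}w\|\leq C\big(h^{1/2}\lambda\|w\|+h^{-1/2}\|f_1\|+\|\omega f_2\|\big)+O(h^\infty).
\]
\end{lemma}

\begin{proof}
Reversing $x_1$ if necessary, we may assume $\xi_1>3c>0$ on $\supp a$. Put
\[
\phi=\arctan(cx_1/h),\qquad\psi=(1-icx_1/h)^{-1}=\int_0^\infty e^{-t}e^{ictx_1/h}\,dt .
\]
Then $h\phi'=c|\psi|^2$ and $hD_1\psi=c\psi^2$. By \eqref{eq:normal} and integration by parts,
\[
\Im\langle(P-z)w,\phi w\rangle=c\Re\langle\psi\,hD_1w,\psi w\rangle+O(h\lambda\|w\|^2)+O(h^\infty).
\]
Up to $O(h^\infty)$ in $H^1_h$, the semiclassical Fourier transform of $w$ is supported in $\{\xi_1\geq2c\}$. The integral formula for $\psi$ shows that the same is true of $\psi w$. Since $|\psi|\leq1$,
\[
\Re\langle\psi\,hD_1w,\psi w\rangle\geq\langle hD_1(\psi w),\psi w\rangle-c\|\psi w\|^2\geq c\|\psi w\|^2-O(h^\infty).
\]
Hence
\[
\|\psi w\|^2\leq C\big(h\lambda\|w\|^2+\|f_1\|\|w\|+\|\psi^{-1}f_2\|\|\psi w\|\big)+O(h^\infty).
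\]
As $|\psi|$ is comparable to $|\omega|^{-1}$, the lemma follows.
\end{proof}

\subsection{The reflected term}\label{sec:refl}
Fix $\rho_*=(x_*,\xi_*)$ as in Theorem~\ref{thm:prop}(2), and write $s_*=s(\rho_*)$.

\begin{lemma}\label{lem:tang}
Suppose that $x_*\in Y$ and $t<\min(s(\rho_*),s(\bar\rho_*))$. If the symbol $b$ of a tangential operator $B$ is supported close enough to $(x_*,\xi_*')$, then $\|Bu\|_{H^2_h}=O(h^t)$. If $\rho_*$ is hyperbolic, then also $\|\omega^{-1}Bu\|=O(h^{t+1/2}\lambda)$.
\end{lemma}

\begin{proof}
On the line $\{x=x_*,\ \xi'=\xi_*'\}$ we have $p-E=\xi_1^2-\xi_{*1}^2$. Write $1=\chi_0+\chi_++\chi_-$, where $\chi_\pm(\xi_1)$ equals $1$ near $\pm\xi_{*1}$ and has small support; in the glancing case take $\chi_-=0$. Put $w_j=\Op(b\chi_j)u$, so that $Bu=w_0+w_++w_-$. If $\supp b$ is small, then $\|w_\pm\|_{H^2_h}=O(h^t)$ by \eqref{eq:order}, and Lemma~\ref{lem:ell} applies to $w_0$.

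Suppose the first assertion is known with an exponent $t'\leq t$ in place of $t$, as it is for $t'=\min(t,0)$. Take a tangential $\tilde B$ obeying that bound, with symbol equal to $1$ near $(x_*,\xi_*')$. If $\supp b$ is small enough, Lemma~\ref{lem:calc}(2) gives $[P,\Op(b\chi_j)](1-\tilde B)u=O(h^\infty)$. Lemma~\ref{lem:calc}(1), with $b\chi_0=b-b\chi_+-b\chi_-$, then gives
\[
(P-z)w_j=[P,\Op(b\chi_j)]\tilde Bu+O(h^\infty)=O(h^{t'+1}),\qquad j=0,+,-.
\]
Hence $\|w_0\|_{H^2_h}=O(h^{t'+1})$, and the first assertion holds with exponent $\min(t'+1,t)$. Finitely many steps reach $t$.

One more step gives $w_0=O(h^{t+1})$ and $(P-z)w_\pm=O(h^{t+1})$. Applying Lemma~\ref{lem:flux} to $w_\pm$ proves the second assertion.
\end{proof}

We now fix a small $\eps\in(0,\kappa/3)$. If $x_*\in Y$, we also fix $t<\min(s(\rho_*),s(\bar\rho_*))$ such that
\[
t+\alpha\geq s_*+3\eps\quad\text{if $\rho_*$ is hyperbolic},\qquad
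t+\alpha\geq s_*+1+3\eps\quad\text{if $\rho_*$ is glancing}.
\]
This is possible for small $\eps$, in the first case because $s_*<s(\bar\rho_*)+\alpha$ and in the second because $\alpha>1$. Fix $B$ as in Lemma~\ref{lem:tang}, with $b=1$ near $(x_*,\xi_*')$.

Next let $\Phi=\Op(\varphi)$, where $\varphi\in\CcI$ equals $1$ near a closed ball $K$ centered at $\rho_*$. We take $\supp\varphi$ so small that
\begin{equation}\label{eq:Phi}
\Phi u=O(h^{s_*-\eps})
\end{equation}
and the following hold. If $x_*\notin Y$, then no point of $\supp\varphi$ lies over $Y$. If $x_*\in Y$, then $b=1$ near $\supp\varphi$. If $\rho_*$ is hyperbolic, then $\xi_1\neq0$ on $K$.

\begin{lemma}\label{lem:refl}
If $h^{s_*+\eps}a$ is bounded in $\CcI$ and supported in $K$, then $f=\Op(a)V(1-\Phi)u$ satisfies
\[
\|\omega f\|=O(h^{1/2+\eps})\quad\text{if $\rho_*$ is hyperbolic},\qquad
\|f\|=O(h^{1+\eps})\quad\text{otherwise}.
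\]
\end{lemma}

\begin{proof}
If $x_*\notin Y$, then $V$ is smooth near the projection of $K$, so $f=O(h^\infty)$. Suppose $x_*\in Y$. Since $(1-\Phi)(1-B)=1-B+O(h^\infty)$, the last assertion of Lemma~\ref{lem:calc}(2) lets us replace $u$ by $Bu$ in $f$. The error is $O(h^\infty)$ even after multiplication by $\omega$, because $a$ has compact support. The first assertion of Lemma~\ref{lem:calc}(2) now gives
\[
\|\omega f\|\leq Ch^{\alpha-s_*-\eps}\|\omega^{-1}Bu\|+O(h^\infty).
\]
Apply Lemma~\ref{lem:tang} and use $|\omega|\geq1$.
\end{proof}

\subsection{Touching from below}

\begin{prop}\label{prop:touch}
Let $\rho_0$ be an interior point of $K$ with $s(\rho_0)<s_*+\eps$. Let $G$ be a smooth real function with $G\leq s$ near $\rho_0$ and $G(\rho_0)=s(\rho_0)$. Then $\rho_0\in\Sigma$ and $\ham_pG(\rho_0)\geq-\nu_0$.
\end{prop}

\begin{proof}
Subtracting $|\rho-\rho_0|^2$ from $G$, we may assume that $G<s$ in a punctured neighborhood of $\rho_0$. Choose $\chi\in\CcI$ equal to $1$ near $\rho_0$ and supported in $K$, such that on $\supp\chi$ we have $G<s_*+\eps$ and, except at $\rho_0$, $G<s$. Put
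\[
a=\chi h^{-G},\qquad v=\Op(a)u .
\]
Each derivative of $h^{-G}$ costs only a factor $\lambda$, so $h^{s_*+\eps}a$ is bounded in $\CcI$. We may insert $\Phi$ in front of $u$ at the cost of $O(h^\infty)$. So the composition formula and \eqref{eq:Phi} give
\begin{equation}\label{eq:comp}
\Op(q)v=\Op(qa)u+O(h^{1-2\eps})\quad(q\in S),\qquad P_\theta v=\Op(p_\theta a)u+O(h^{1-2\eps}).
\end{equation}

\emph{Step 1: $v$ is not small.} Let $0<\mu<1/6$. Take $\chi_1\in\CcI$ equal to $1$ near $\rho_0$ and supported where $\chi=1$ and $G>s(\rho_0)-\mu$. Then $q=\chi_1h^{G-s(\rho_0)+\mu}$ lies in $S$, and \eqref{eq:comp} gives
\[
\|\Op(\chi_1)u\|\leq Ch^{s(\rho_0)-\mu}\big(\|v\|+h^{1/3}\big).
\]
By the definition of $s(\rho_0)$, it follows that $v$ is not $O(h^{2\mu})$. Since $\mu$ is arbitrary, there is a subsequence along which
\begin{equation}\label{eq:large}
h^\mu=o(\|v\|)\quad\text{for every }\mu>0.
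\end{equation}
We work along it for the rest of this proof, without redefining $s$.

\emph{Step 2: $v$ concentrates at $\rho_0$.} Let $q$ be smooth and independent of $h$. Suppose first that $q$ is supported in $\supp\chi$ and vanishes near $\rho_0$. Cover $\supp q$ by finitely many open sets, on each of which $G<t_1<t_2<s$ for some constants $t_1,t_2$. By \eqref{eq:order} and \eqref{eq:large},
\begin{equation}\label{eq:away}
\Op(qh^{-G})u=o(\|v\|).
\end{equation}
For general $q$, write $q=q(\rho_0)+q_1+q_2$, where $q_1\in\CcI$ has arbitrarily small supremum and $q_2$ vanishes near $\rho_0$. Applying \eqref{eq:comp} to $q_1$ and \eqref{eq:away} to $q_2\chi$, we obtain
\begin{equation}\label{eq:conc}
\Op(qa)u=q(\rho_0)v+o(\|v\|).
\end{equation}
Both \eqref{eq:away} and \eqref{eq:conc} remain true when $q$ is multiplied by a continuous function of $x$. Indeed, such a factor acts by multiplication on the left, and it can be approximated uniformly on compact sets by smooth functions. Thus \eqref{eq:away} applies to $\ham_{p_\theta}\chi$, and \eqref{eq:conc} applies to $p_\theta$ and $\ham_{p_\theta}G$.

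\emph{Step 3: the equation for $v$.} Let $f$ be as in Lemma~\ref{lem:refl}. Splitting $u=\Phi u+(1-\Phi)u$ and using Lemma~\ref{lem:calc}(1) and \eqref{eq:Phi}, we find
\[
(P_\theta-z)v=[P_\theta,\Op(a)]\Phi u-f+O(h^\infty)=-ih\Op(\ham_{p_\theta}a)u-f+O(h^{1+\kappa-2\eps}).
\]
Now $\ham_{p_\theta}a=\lambda(\ham_{p_\theta}G)a+h^{-G}\ham_{p_\theta}\chi$ and $\kappa>2\eps$. So Steps 1 and 2 give
\begin{equation}\label{eq:key}
(P_\theta-z)v=-ih\lambda\,\ham_{p_\theta}G(\rho_0)\,v-f+o(h\lambda\|v\|).
\end{equation}
The right side is $o(\|v\|)$, by Lemma~\ref{lem:refl} and \eqref{eq:large}. The left side is $(p_\theta(\rho_0)-E)v+o(\|v\|)$, by \eqref{eq:comp} and \eqref{eq:conc}. Hence $\rho_0\in\Sigma$, and by \eqref{eq:agree} we may replace $\ham_{p_\theta}$ by $\ham_p$ in \eqref{eq:key}.

We claim that $\langle f,v\rangle=o(h\lambda\|v\|^2)$. If $\rho_*$ is not hyperbolic, this follows from $\|f\|=O(h^{1+\eps})$ and \eqref{eq:large}. If $\rho_*$ is hyperbolic, apply Lemma~\ref{lem:flux} to \eqref{eq:key} with $f_2=-f$. It gives $\|\omega^{-1}v\|=O(h^{1/2}\lambda\|v\|)$, so
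\[
|\langle f,v\rangle|\leq\|\omega f\|\,\|\omega^{-1}v\|=O(h^{1+\eps}\lambda\|v\|)=o(h\lambda\|v\|^2).
\]
Finally, pair \eqref{eq:key} with $v$ and take imaginary parts. By \eqref{eq:dissip} and \eqref{eq:u},
\[
-h\lambda\big(\ham_pG(\rho_0)+o(1)\big)\|v\|^2=\Im\langle(P_\theta-z)v,v\rangle\leq(Ch+\nu_0h\lambda)\|v\|^2 .
\]
Divide by $h\lambda\|v\|^2$ and let $h\to0$.
\end{proof}

\subsection{Constructing the trajectory}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:prop}(2)]
We use the Euclidean distance in the coordinates $(x,\xi)$. Let $M=\max_K|\ham_p|$, and choose $T>0$ such that $\nu_0T<\eps$ and $MT$ is less than the radius of $K$. For large $k$ put $\tau=k^{-2}$ and
\[
s_k(y)=\min_{\rho\in K}\big(s(\rho)+k|\rho-y|^2\big).
\]
The minimum is attained because $s$ is lower semicontinuous. Starting from $y_0=\rho_*$, let $\zeta_j$ be a minimizer for $s_k(y_j)$, and set $y_{j+1}=y_j-\tau\ham_p(\zeta_j)$. We claim that
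\begin{equation}\label{eq:euler}
s_k(y_j)\leq s_*+j\tau(\nu_0+M^2/k)\qquad\text{whenever }j\tau\leq T.
\end{equation}
This is clear for $j=0$. Suppose it holds for some $j$ with $j\tau\leq T$. For $k$ large, independently of $j$, we then have
\[
s(\zeta_j)<s_*+\eps,\qquad|\zeta_j-y_j|^2\leq(s_*+\eps)/k,\qquad|y_j-\rho_*|\leq MT,
\]
so $\zeta_j$ is interior to $K$. The function $G(\rho)=s_k(y_j)-k|\rho-y_j|^2$ touches $s$ from below at $\zeta_j$. By Proposition~\ref{prop:touch},
\[
\zeta_j\in\Sigma,\qquad2k(\zeta_j-y_j)\cdot\ham_p(\zeta_j)\leq\nu_0 .
\]
Therefore
\[
s_k(y_{j+1})\leq s(\zeta_j)+k|\zeta_j-y_j+\tau\ham_p(\zeta_j)|^2\leq s_k(y_j)+\tau\nu_0+k\tau^2M^2,
\]
which proves \eqref{eq:euler} by induction.

The polygonal paths passing through $y_j$ at time $j\tau$ are $M$-Lipschitz. As $k\to\infty$, a subsequence converges uniformly on $[0,T]$ to a path $y(t)$, and $\zeta_{\lfloor t/\tau\rfloor}\to y(t)$ uniformly as well. Since $\ham_p$ is continuous and $\Sigma$ is closed,
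\[
y(t)=\rho_*-\int_0^t\ham_p(y(t'))\,dt',\qquad y(t)\in\Sigma.
\]
By \eqref{eq:euler} and lower semicontinuity, $s(y(t))\leq s_*+\nu_0t$. Take $\gamma(-t)=y(t)$.
\end{proof}

\end{document}
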